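# Abelian Group Codes for Secret Sharing: An Exponential Gain over Linear Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we compare secret-sharing schemes built from homomorphisms of finite Abelian groups with schemes built from linear maps. It has been open whether an Abelian scheme can have a smaller information ratio than the best combination of linear schemes over different fields. We show that it can, by an exponential factor. For every prime $p$, we give an access structure on $n=O(p^5)$ parties that has an Abelian scheme with secret in $\mathbb Z_p$ and shares in $\mathbb Z_{p^2}$, and hence information ratio at most $2$. Every combination of linear schemes for it, over any finite fields and with secrets of any length, has information ratio $2^{\Omega(n^{1/5})}$. The proof gives a rank inequality that holds over every finite field and fails for an Abelian group. We also prove a $2^{\Omega(n)}$ lower bound for all Abelian schemes, on an access structure that has a general scheme with shares of constant size.

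## I. Introduction

Sharing a secret so that only prescribed sets of parties can recover it has been studied for more than four decades [1]–[3]. Most known schemes are linear: the secret and the shares are linear functions of a random vector over a finite field [4]. Their usefulness comes largely from one property, that adding the shares of two secrets gives shares of the sum [5]. This property does not require a field. It holds whenever the secret and the shares are homomorphic images of a random element of an Abelian group [6].

The step from fields to Abelian groups has been studied closely in information theory. Following Körner and Marton [7], group codes were found to improve on linear codes in distributed source coding [8], and their capacity was determined for symmetric channels [9]. Sahebi and Pradhan [10] derived achievable rates for arbitrary memoryless sources and channels. They describe a code as the image of a homomorphism between direct sums of rings $\mathbb Z_{p^r}$, and they sort message differences by the power of $p$ dividing them. A divisible difference is mapped into a proper subgroup, which imposes a rate constraint that has no counterpart over a field.

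For secret sharing, the comparison was taken up by Jafari and Khazaei [11]. They introduced *mixed-linear* schemes, which run linear schemes over several fields side by side. They showed that these beat linear schemes by a constant factor on one access structure. They also showed that an ideal homomorphic scheme, one whose shares have the size of the secret, can always be made linear. Whether Abelian schemes are stronger than mixed-linear ones was left open. To our knowledge, no gap at all was known between these two classes, and only a constant gap between Abelian and linear schemes.

In this work, we address two problems. The first is the question above. We use a subgroup effect, resembling the one in [10], as a resource: a qualified set recovers $ps$ for an element $s\in\mathbb Z_{p^2}$, which reveals $s \bmod p$ although the coefficient $p$ vanishes in $\mathbb F_p$. This gives an exponential gain over all mixed-linear schemes. The second problem is to find the limits of Abelian schemes. We prove an exponential lower bound for all of them, and we know of no earlier superpolynomial one.

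Our converse arguments build on known work. The rank method is due to Razborov [12] and Gál [13], and was extended to secrets of several field elements in [14]. Pitassi and Robere [15] obtained exponential lower bounds over every field by lifting Nullstellensatz degree to rank. Lemma V.1 is a version of their lifting, with parameters as in [16], and our parties are indexed as in [17]. Joining access structures that are hard in different characteristics is an idea of Beimel and Weinreb [18]. Our two systems of equations adapt the counting principles studied by Beame and Riis [19] and by Buss, Grigoriev, Impagliazzo and Pitassi [20]. The new elements are the scheme over $\mathbb Z_{p^2}$, the extension of the rank method to arbitrary finite Abelian groups, and the resulting separations. We prove all the versions that we need.

Section II fixes the model, and Section III constructs the schemes. Section IV states and interprets the results, which are proved in Sections V and VI. Section VII gives examples and Section VIII concludes. Three lemmas are proved in the Appendix.

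## II. Preliminaries

*1) Groups:* All groups are finite and Abelian. Suppose that $QG=0$ for an integer $Q$. The characters of $G$ are the homomorphisms $G\to\mathbb Z_Q$. For a subgroup $K$, let $K^\perp$ be the group of characters that vanish on $K$. We use the standard facts
$$|K^\perp|=|G:K|,\qquad (K\cap K')^\perp=K^\perp+K'^\perp .$$

*2) Abelian Schemes:* Let $\mathcal P$ be a set of $n$ parties. An Abelian scheme consists of a group $G$ and surjective homomorphisms $\pi_i:G\to G_i$ for $i\in\{0\}\cup\mathcal P$. With $U$ uniform on $G$, the secret is $S_0=\pi_0(U)$ and party $i$ holds $S_i=\pi_i(U)$. For a set $T$ of indices, put $S_T=(S_i)_{i\in T}$ and $K_T=\bigcap_{i\in T}\ker\pi_i$. Given $S_T$, the secret is uniform on a coset of $\pi_0(K_T)$. Hence
$$H(S_0|S_T)=\log|\pi_0(K_T)|,\qquad I(S_0;S_T)=\log|G_0:\pi_0(K_T)|. \tag{1}$$

*3) Access Structures:* An access structure $\Gamma$ is a family of subsets of $\mathcal P$ closed under taking supersets. Its members are called qualified. A scheme with $H(S_0)>0$ realizes $\Gamma$ if $H(S_0|S_T)=0$ for $T\in\Gamma$ and $I(S_0;S_T)=0$ for $T\notin\Gamma$. Its *information ratio* is $\max_{i\in\mathcal P}H(S_i)/H(S_0)$.

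*4) Linear and Mixed-Linear Schemes:* A scheme is linear if all the $\pi_i$ are linear maps over one finite field. The secret may have any dimension. A scheme is mixed-linear if it is a direct sum of linear schemes over possibly different fields. In that case $G$ has no element of order $p^2$ for any prime $p$.

*5) Sylow Components:* Homomorphisms respect the decomposition of a group into Sylow subgroups. Every joint entropy of an Abelian scheme is therefore the sum of the corresponding entropies of its Sylow components.

*6) Notation:* Logarithms are to base $2$, and $[m]=\{1,\dots,m\}$. For $J\subseteq E$, we write $z^J=\prod_{e\in J}z_e$. The indicator that $z$ extends a partial assignment $\gamma$ is $\mathbf 1_\gamma$.

## III. Abelian Scheme Construction

### A. Schemes from Systems of Equations

A *system* $\mathcal E$ has $\nu$ variables $z_e\in\{0,1\}$, $e\in E$, and a list of integer equations
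$$\sum_{e\in E_c}a_{c,e}z_e=b_c ,$$
indexed by $c$. We set $a_{c,e}=0$ for $e\notin E_c$. The system has *width* $w$ if $|E_c|\le w$ for all $c$.

Let $p$ be a prime and $q\in\{p,p^2\}$. A *certificate modulo $q$* is a list of integers $\beta_c$ such that
$$\sum_c\beta_ca_{c,e}\equiv0\ \text{ for every } e,\qquad \sum_c\beta_cb_c\equiv q/p \pmod q .$$

Fix an integer $m\ge2$. The party set $\mathcal P(\mathcal E)$ consists of all pairs $(c,\alpha)$ with $\alpha\in[m]^{E_c}$. The dealer draws $(s,\rho)$ uniformly from $G=\mathbb Z_q\oplus\mathbb Z_q^{E\times[m]}$ and sets
$$S_0=s\bmod p,\qquad S_{(c,\alpha)}=\sum_{e\in E_c}a_{c,e}\,\rho_{e,\alpha_e}-b_cs\ \in\mathbb Z_q. \tag{2}$$
For $x\in[m]^E$ and $y\in\{0,1\}^{E\times[m]}$, define the sets of parties
$$X_x=\{(c,x|_{E_c})\}_c,\qquad Y_y=\Big\{(c,\alpha):\sum_{e\in E_c}a_{c,e}\,y_{e,\alpha_e}=b_c\Big\}.$$

**Lemma III.1.** *The scheme (2) realizes an access structure $\Gamma(\mathcal E)$. No $Y_y$ is qualified. If $\mathcal E$ has a certificate modulo $q$, then every $X_x$ is qualified.*

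*Proof.* The subgroup $\pi_0(K_T)$ of $\mathbb Z_p$ is either trivial or the whole group. By (1), every set thus learns the whole secret or nothing.

The element $(s,\rho)=(1,y)$ has secret $1$ and gives the share $0$ to every party in $Y_y$. So $Y_y$ is not qualified.

Finally, $\sum_c\beta_cS_{(c,x|_{E_c})}=-(q/p)s$ in $\mathbb Z_q$, and this determines $s\bmod p$. ∎

For access structures $\Gamma,\Gamma'$ on disjoint party sets, let $\Gamma\wedge\Gamma'$ consist of the sets whose two parts are both qualified. Suppose that $\Gamma$ and $\Gamma'$ have Abelian schemes with the same secret group. Run them independently and take the sum of the two secrets as the secret. By (1), this Abelian scheme realizes $\Gamma\wedge\Gamma'$.

### B. The Matching System

Put $N=p-1$ and consider an array with $N+p$ rows and $N$ columns. The system $\mathcal M_p$ has three variables $u_{ij},r_{ij},r'_{ij}$ for each cell. With the convention $r_{i0}=r'_{0j}=0$, its equations are
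$$r_{ij}-r_{i,j-1}-u_{ij}=0,\qquad r_{iN}=1,\qquad r'_{ij}-r'_{i-1,j}-u_{ij}=0,\qquad r'_{N+p,j}=1 .$$
They say that every row and every column of $(u_{ij})$ sums to $1$. The width is $3$, there are fewer than $4p^2$ equations, and $\nu=3N(N+p)$.

Multiply the four kinds of equations by $-1,+1,+1,-1$ and add. The left sides cancel, and the right sides sum to $p$. This is a certificate modulo $p^2$.

### C. The Flow System

There is a constant $h>0$ such that, for every large even $v$, some cubic graph on $v$ vertices has at least $h|W|$ edges leaving each set $W$ of at most $v/2$ vertices [21]. Given an integer $g\ge1$, fix such a graph with $v=O(g)$ and
$$3(g+15)<hv/2. \tag{3}$$
Orient the edges, and let $\sigma_{a,f}=\pm1$ record whether edge $f$ leaves or enters vertex $a$. Put $b_a=1$ at one vertex and $b_a=0$ at the others. For edge values $\varphi_f\in\{0,\dots,p-1\}$, consider the congruences
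$$\sum_{f\ni a}\sigma_{a,f}\varphi_f\equiv b_a\pmod p. \tag{4}$$

We write these in binary. Let $k=\lfloor\log p\rfloor+1$, $p=\sum_{j<k}2^jp_j$ and $\varphi_f=\sum_{j<k}2^j\varphi_{f,j}$. The system $\mathcal F_{p,g}$ has, for every vertex $a$ and every $0\le j<k$, the equation
$$\sum_{f\ni a}\sigma_{a,f}\varphi_{f,j}-p_jt_a+\kappa_{a,j}-2\kappa_{a,j+1}=b_a\mathbf 1\{j=0\}. \tag{5}$$
Here $\kappa_{a,0}=\kappa_{a,k}=0$. Each remaining $\kappa_{a,j}$, and each $t_a$, stands for an expression $z_0+2z_1+4z_2-8z_3$ in four new Boolean variables. The width is $15$, and there are $O(gk)$ variables and equations.

Multiply (5) by $2^j$ and sum over $a$ and $j$. The result is $-p\sum_at_a=1$, which gives a certificate modulo $p$.

## IV. Main Results

### A. Definitions

A *design of degree $g$ over $\mathbb Z_Q$* for a system is a linear functional $L$ on the functions $\{0,1\}^E\to\mathbb Z_Q$ such that
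$$L(1)=1,\qquad L(\mathbf 1_\gamma F)=0 .$$
The second condition is required whenever $\gamma\in\{0,1\}^{E_c}$ violates an equation $c$ and $F$ depends on fewer than $g$ variables.

We apply (2) to $\mathcal M_p$ with $q=p^2$ and $g=p-1$, and to $\mathcal F_{p,g}$ with $q=p$. In both cases we take $m=\max\{2,\lceil10\nu/g\rceil\}$. Define
$$\Gamma_p=\Gamma(\mathcal M_p)\wedge\Gamma(\mathcal F_{p,p+11}),\qquad \Gamma'_g=\Gamma(\mathcal F_{2,g})\wedge\Gamma(\mathcal F_{3,g}).$$

For $\Gamma_p$, form a list $\mathcal X$ by taking each set $X_x$ of either system and adding to it all parties of the other system. Form a list $\mathcal Y$ in the same way from the sets $Y_y$. By Lemma III.1, all members of $\mathcal X$ are qualified and no member of $\mathcal Y$ is.

### B. Main Results

Our first result answers the question of Jafari and Khazaei.

**Theorem IV.1.** *For every prime $p$, the access structure $\Gamma_p$ has $n=O(p^5)$ parties, and the following hold.*

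1. *It has an Abelian scheme with secret in $\mathbb Z_p$ and with each share in $\mathbb Z_p$ or $\mathbb Z_{p^2}$. The information ratio of this scheme is at most $2$.*
2. *Every Abelian scheme for it whose group has no element of order $p^2$ satisfies*
$$\sum_{i\in\mathcal P}H(S_i)\ge2^{p-4}H(S_0).$$

*In particular, every mixed-linear scheme for $\Gamma_p$ has information ratio $2^{\Omega(n^{1/5})}$.*

*Proof.* See Section V-C.

The lower bound comes from a single inequality. Rank inequalities derived from common information [22] hold for Abelian groups as well as for vector spaces, while those of [23] hold only in some characteristics. The following one is of neither kind.

**Corollary IV.2.** *The inequality*
$$H(S_0)\le2^{4-p}\sum_{i\in\mathcal P}H(S_i)+\sum_{X\in\mathcal X}H(S_0|S_X)+\sum_{Y\in\mathcal Y}I(S_0;S_Y) \tag{6}$$
*holds for all linear functions $S_0,(S_i)_{i\in\mathcal P}$ of a uniform vector over any finite field. For large $p$, it fails for the scheme of Theorem IV.1. Hence some Abelian entropy vectors lie outside the closed convex cone generated by the linear entropy vectors of all finite fields.*

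*Proof.* See Section V-C.

Our second result shows that Abelian schemes are in turn exponentially weaker than general schemes.

**Theorem IV.3.** *The access structure $\Gamma'_g$ has $n=O(g)$ parties. Every Abelian scheme for it satisfies*
$$\sum_{i\in\mathcal P}H(S_i)\ge2^{g-15}H(S_0),$$
*and so has information ratio $2^{\Omega(n)}$. It also has a scheme, not Abelian, with a one-bit secret in which each share takes at most three values.*

*Proof.* See Section VI-A.

The next statement explains why the modulus grows with $n$ in Theorem IV.1.

**Proposition IV.4.** *Let $q>1$ be a power of $p$. Suppose that an access structure on $n$ parties has an Abelian scheme with secret group $\mathbb Z_p$ whose share groups are subgroups of $\mathbb Z_q$. Then it has an $\mathbb F_p$-linear scheme with a one-symbol secret and at most $(nq^2)^{q/p}$ share symbols in total.*

*Proof.* See Section VI-B.

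### C. Interpretation of the Result

A certificate lets a set of parties compute a multiple of $s$. Over a field, this reveals everything or nothing, according to whether the multiplier is zero. Over $\mathbb Z_{p^2}$ there is a third outcome, in which the result lies in the subgroup $p\mathbb Z_{p^2}$. In [10] this outcome costs rate. Here it delivers exactly the secret.

**Example:** Let $s,\rho$ be uniform in $\mathbb Z_4$, let the secret be $s\bmod2$, and give two parties $\rho+s$ and $\rho-s$. Each share alone is independent of $s$. Their difference is $2s$, which reveals the secret. The same formulas over $\mathbb F_2$ give equal shares and reveal nothing.

The two halves of $\Gamma_p$ place conflicting demands on a field. The flow half is cheap in characteristic $p$ and expensive in every other. The matching half needs the integer $p$ to be nonzero, and is expensive in characteristic $p$. The ring $\mathbb Z_{p^2}$ meets both demands.

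## V. Proof of the Separation

### A. From Designs to Rank Inequalities

We need a matrix that has large rank but is simple wherever a given party can contribute.

**Lemma V.1.** *Suppose that a system of width $w$ has a design of degree $g$ over $\mathbb Z_Q$, and let $m\ge\max\{2,10\nu/g\}$. Put $R=(m-1)^\nu$. There is a matrix $A=(A(x,y))$ over $\mathbb Z_Q$ with the following properties.*

1. *There are matrices $D,D'$ such that $DAD'$ is the $R\times R$ identity.*
2. *For each party $i$, on the pairs $(x,y)$ with $i\in X_x$ and $i\notin Y_y$, the matrix $A$ agrees with a sum of at most $2^{w-g}R$ products $F(x)F'(y)$.*

*Proof.* See Appendix A.

**Proposition V.2.** *Under the hypotheses of Lemma V.1, let $G$ be any group with $QG=0$. Let $S_0$, $S_*$ and $S_i$, $i\in\mathcal P(\mathcal E)$, be homomorphic images of a uniform element of $G$. Then*
$$H(S_0)\le2^{w-g}\sum_{i\in\mathcal P(\mathcal E)}H(S_i)+\delta,$$
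*where*
$$\delta=\sum_xH(S_0|S_{X_x},S_*)+\sum_yI(S_0;S_{Y_y},S_*).$$

*Proof.* For a matrix $M$ over $\mathbb Z_Q$, let $\lambda(M)$ be the logarithm of the size of its column span. This replaces rank. It satisfies $\lambda(M+M')\le\lambda(M)+\lambda(M')$ and $\lambda(BMB')\le\lambda(M)$, and it is additive on block-diagonal matrices.

Put $C_i=(\ker\pi_i)^\perp$ for every index, including $0$ and $*$. We identify $C_0$ with the character group of $G_0$. Define
$$C'=C_0\cap\bigcap_x\Big(C_*+\sum_{i\in X_x}C_i\Big),\qquad G'=\bigcap_y\pi_0\big(K_{Y_y\cup\{*\}}\big).$$
For any subgroup $K\le G$, the index of $C_0\cap K^\perp=(\ker\pi_0+K)^\perp$ in $C_0$ is $|\pi_0(K)|$. Applying this with $K=K_{X_x\cup\{*\}}$ and using (1), we obtain
$$\log|C_0:C'|+\log|G_0:G'|\le\delta .$$

Let $\Lambda$ be the matrix with entries $\chi(t)$, for $\chi\in C'$ and $t\in G'$. Its column span is the image of $G'$ under $t\mapsto(\chi(t))_\chi$. The kernel of this map has size at most $|C_0:C'|$. Therefore
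$$\lambda(\Lambda)\ge H(S_0)-\delta. \tag{7}$$

For each $x$ and $\chi\in C'$, choose a decomposition
$$\chi=\chi^x_*+\sum_{i\in X_x}\chi^x_i,\qquad \chi^x_*\in C_*,\quad\chi^x_i\in C_i,$$
and put $\chi_i^x=0$ for the other parties. For each $y$ and $t\in G'$, choose $\tau^y_t\in K_{Y_y\cup\{*\}}$ with $\pi_0(\tau_t^y)=t$. These choices need not be additive in $\chi$ or $t$. For each party $i$, define
$$M_i\big[(x,\chi),(y,t)\big]=\chi_i^x(\tau_t^y).$$
These matrices have three properties.

- The entry of $\sum_iM_i$ at $[(x,\chi),(y,t)]$ is $\chi(t)$, because $\chi^x_*(\tau_t^y)=0$.
- An entry of $M_i$ vanishes unless $i\in X_x$ and $i\notin Y_y$.
- We have $\lambda(M_i)\le H(S_i)$. Indeed, every column lies in the image of the homomorphism $\tau\mapsto(\chi^x_i(\tau))_{x,\chi}$ on $G$, which vanishes on $\ker\pi_i$.

Let $A\circ M_i$ be the matrix obtained by multiplying each entry of $M_i$ by $A(x,y)$. The first property gives
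$$A\otimes\Lambda=\sum_iA\circ M_i .$$
By the second property and Lemma V.1, $A\circ M_i$ is a sum of at most $2^{w-g}R$ matrices, each obtained by scaling the rows and columns of $M_i$. Hence
$$R\,\lambda(\Lambda)=\lambda\big((DAD')\otimes\Lambda\big)\le\lambda(A\otimes\Lambda)\le2^{w-g}R\sum_iH(S_i).$$
Dividing by $R$ and using (7) completes the proof. ∎

### B. The Two Designs

**Lemma V.3.** *The system $\mathcal M_p$ has a design of degree $p-1$ over $\mathbb Z_p$.*

*Proof.* See Appendix B.

**Lemma V.4.** *The system $\mathcal F_{p,g}$ has a design of degree $g$ over $\mathbb Z_Q$ for every $Q$ coprime to $p$.*

*Proof.* See Appendix C.

### C. Proof of Theorem IV.1 and Corollary IV.2

For $\mathcal M_p$ we have $m=30(2p-1)$, so there are fewer than $4p^2m^3=O(p^5)$ parties. For $\mathcal F_{p,p+11}$ we have $m=O(k)$ with $k=\lfloor\log p\rfloor+1$, so there are $O(pk^{16})$ parties. Thus $n=O(p^5)$. Part 1 of the theorem follows from Lemma III.1 and the construction for $\wedge$.

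We now show that (6) holds for every group $G$ with no element of order $p^2$. Every term of (6) is additive over Sylow components, so we may assume that $G$ is an $\ell$-group for a prime $\ell$.

- If $\ell=p$, then $pG=0$. Apply Proposition V.2 to $\mathcal M_p$ with the design of Lemma V.3, taking $S_*$ to be all shares of the flow half. Here $w-g=3-(p-1)=4-p$.
- If $\ell\ne p$, then $QG=0$ for a power $Q$ of $\ell$. Apply Proposition V.2 to $\mathcal F_{p,p+11}$ with the design of Lemma V.4, taking $S_*$ to be all shares of the matching half. Here $w-g=15-(p+11)=4-p$.

In either case we obtain (6) with some nonnegative terms omitted from the right side. So (6) holds.

For a scheme that realizes $\Gamma_p$, the last two sums in (6) vanish. This proves part 2. The information ratio of such a scheme is then at least $2^{p-4}/n=2^{\Omega(n^{1/5})}$.

A vector space over a finite field has no element of order $p^2$, so it satisfies (6). For the scheme of part 1, the right side of (6) is at most $2^{5-p}nH(S_0)$, which is less than $H(S_0)$ for large $p$. Finally, (6) is linear in the joint entropies, so it is preserved under nonnegative combinations and limits. This proves the corollary. ∎

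## VI. Proof of the Limits on Abelian Schemes

### A. Proof of Theorem IV.3

For $p\in\{2,3\}$, the system $\mathcal F_{p,g}$ has $O(g)$ equations and $m=O(1)$. Hence $n=O(g)$.

Consider any Abelian scheme for $\Gamma'_g$. To each Sylow component of odd order, apply Proposition V.2 with $\mathcal F_{2,g}$. To the Sylow-$2$ component, apply it with $\mathcal F_{3,g}$. Each time, let $S_*$ be all shares of the other half. Lemma V.4 supplies the designs.

The terms of $\delta$ vanish for the whole scheme by Lemma III.1. They are nonnegative and additive, so they vanish in each component. Summing over the components gives
$$H(S_0)\le2^{15-g}\sum_iH(S_i).$$

For the last assertion, use the composition of [18]. Write the secret bit as $s_1\oplus s_2$, with $s_1$ uniform. Share $s_1$ by the scheme (2) over $\mathbb Z_2$. Share $s_2\in\{0,1\}\subset\mathbb Z_3$ by the scheme (2) over $\mathbb Z_3$, drawing the dealer's element uniformly among those with secret $s_2$.

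A qualified set recovers both bits. The view of any other set depends on at most one of them, and each bit alone is independent of the secret. ∎

### B. Proof of Proposition IV.4

After dividing $G$ by the common kernel of all the $\pi_i$, we may assume that $qG=0$.

Let $X$ be qualified. The character $(q/p)\pi_0$ vanishes on $K_X$, so it lies in $\sum_{i\in X}(\ker\pi_i)^\perp$. Each $(\ker\pi_i)^\perp$ consists of the multiples of $\pi_i$. Thus
$$(q/p)\pi_0=\sum_ia_i(X)\pi_i$$
for integers $0\le a_i(X)<q$ that vanish outside $X$.

Let $Y$ be unqualified. Choose $\tau\in K_Y$ with $\pi_0(\tau)=1$, and let the integer $0\le b_i(Y)<q$ represent $\pi_i(\tau)$. Then $b_i(Y)=0$ for $i\in Y$, and
$$Z(X,Y):=\sum_ia_i(X)b_i(Y)\equiv q/p\pmod q .$$
By Lucas's theorem, $\binom{Z(X,Y)}{q/p}\equiv1\pmod p$. A similar use of binomial coefficients appears in [19].

The number $Z(X,Y)$ counts the triples $(i,\alpha,\beta)$ with $1\le\alpha\le a_i(X)$ and $1\le\beta\le b_i(Y)$. Let $J$ range over the $(q/p)$-element subsets of $\mathcal P\times[q]\times[q]$. Put $\hat a_J(X)=1$ if every triple in $J$ satisfies $\alpha\le a_i(X)$, and $\hat a_J(X)=0$ otherwise. Define $\hat b_J(Y)$ likewise from the conditions $\beta\le b_i(Y)$. Then
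$$\sum_J\hat a_J(X)\hat b_J(Y)=1\quad\text{in }\mathbb F_p .$$

We convert this identity into a scheme as in [13]. The dealer draws a uniform vector from the span of the vectors $(1,\hat b(Y))$. Its first coordinate is the secret. Coordinate $J$ goes to one party that occurs in a triple of $J$.

A qualified set $X$ holds every coordinate with $\hat a_J(X)\ne0$, and recovers the secret by taking the inner product with $\hat a(X)$. For an unqualified set $Y$, the vector $(1,\hat b(Y))$ has secret $1$ and vanishes on all shares of $Y$. There are at most $(nq^2)^{q/p}$ coordinates $J$. ∎

## VII. Examples

### A. The Smallest Matching System

For $p=2$ the array has three rows and one column. The equations say that $u_1=u_2=u_3=1$ and $u_1+u_2+u_3=1$. They are contradictory modulo $4$ and consistent modulo $2$. The design of Lemma V.3 adds, modulo $2$, the values of a function at the three assignments that match exactly one row. Each row equation is violated at two of these assignments, so the violations cancel.

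### B. Each Half Alone

The structure $\Gamma(\mathcal F_{p,g})$ has an $\mathbb F_p$-linear scheme of information ratio at most $1$, namely (2). For $\mathcal M_p$, evaluate the share formulas in (2) over $\mathbb F_\ell$ with $\ell\ne p$, and take $s$ itself as the secret. Since $p$ is invertible, every $X_x$ is qualified and no $Y_y$ is. So the sets $X_x$ and $Y_y$ of one half alone give no bound that holds over all fields.

### C. Small and Large Moduli

With a one-bit secret and one symbol of $\mathbb Z_4$ per party, Proposition IV.4 gives a binary linear scheme of at most $(16n)^2$ bits. For $\Gamma_p$, we embed $\mathbb Z_p$ in $\mathbb Z_{p^2}$ and obtain a linear scheme with $(np^4)^p=2^{O(p\log p)}$ symbols. The best linear information ratio of $\Gamma_p$ therefore lies between $2^{\Omega(p)}$ and $2^{O(p\log p)}$.

## VIII. Conclusion

We showed that Abelian group codes can share a secret exponentially more efficiently than any combination of linear codes. The gain comes from the subgroup $p\mathbb Z_{p^2}$ and appears already at information ratio $2$. It is witnessed by a rank inequality valid over all finite fields. We also showed that Abelian schemes can be exponentially less efficient than general schemes. We do not know whether the exponent $n^{1/5}$ can be raised to $n$, and our lower bound does not cover homomorphic schemes with non-Abelian share groups.

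## IX. Appendix

### A. Proof of Lemma V.1

Let $L$ be the design. For $z\in\{0,1\}^E$ with $|z|$ ones, define
$$P(z)=(-1)^{\nu-|z|}L(\mathbf 1_z),\qquad A(x,y)=P\big((y_{e,x_e})_{e\in E}\big).$$

Fix an assignment $\gamma$ on a set $E'\subseteq E$, and let $P_\gamma$ be the resulting multilinear polynomial in the other variables. By Möbius inversion, for $J\subseteq E\setminus E'$ the coefficient of $z^J$ in $P_\gamma$ is
$$(-1)^{\nu-|\gamma|-|J|}\,L\Big(\mathbf 1_\gamma\prod_{e\in E\setminus(E'\cup J)}(1-z_e)\Big).$$
Taking $E'=\emptyset$ shows that the coefficient of $z^E$ in $P$ is $L(1)=1$. If $E'=E_c$ and $\gamma$ violates $c$, the coefficient vanishes whenever $|J|>\nu-g$. So in that case $P_\gamma$ has degree at most $\nu-g$.

For part 1, let $x\in\{2,\dots,m\}^E$. For $I\subseteq E$, obtain $x^{(I)}$ from $x$ by resetting the coordinates in $I$ to $1$. The alternating sum over $I$ kills every monomial of $P$ except $z^E$, so
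$$\sum_{I\subseteq E}(-1)^{|I|}A(x^{(I)},y)=\prod_{e\in E}(y_{e,x_e}-y_{e,1}).$$
For $x'\in\{2,\dots,m\}^E$, select the column $y_{e,j}=\mathbf 1\{j=x'_e\}$. The product then equals $\mathbf 1\{x=x'\}$. These row combinations and column selections define $D$ and $D'$.

For part 2, let $i=(c,\alpha)$. If $i\in X_x$ and $i\notin Y_y$, then $x|_{E_c}=\alpha$ and $(y_{e,\alpha_e})_{e\in E_c}$ violates $c$. On these pairs,
$$A(x,y)=\sum_{\gamma\text{ violating }c}\mathbf 1\{(y_{e,\alpha_e})_{e\in E_c}=\gamma\}\;P_\gamma\big((y_{e,x_e})_{e\notin E_c}\big).$$
Each monomial can be written as
$$\prod_{e\in J}y_{e,x_e}=\sum_{\xi\in[m]^J}\mathbf 1\{x|_J=\xi\}\prod_{e\in J}y_{e,\xi_e},$$
which is a sum of $m^{|J|}$ products $F(x)F'(y)$. The total number of products is therefore at most
$$2^w\sum_{j\ge g}\binom\nu jm^{\nu-j}\le2^wm^\nu4^{-g}(1+4/m)^\nu\le2^wR\,4^{-g}e^{6\nu/m}.$$
The last step uses $(m/(m-1))^\nu\le e^{2\nu/m}$. Since $\nu/m\le g/10$ and $e^{0.6}<2$, the bound is at most $2^{w-g}R$. ∎

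### B. Proof of Lemma V.3

A partial matching is a set of cells with no two in the same row or column. It has at most $N=p-1$ cells. Consider the $\mathbb F_p$-valued functions on partial matchings. For a partial matching $\mu$, let $u^\mu$ be the indicator of containing $\mu$. These indicators form a basis, since the inclusion matrix is unitriangular. Define a linear functional by
$$L_0(u^\mu)=\frac1{N(N-1)\cdots(N-|\mu|+1)}.$$
The denominator is nonzero modulo $p$, and $L_0(1)=1$.

We claim that, for $|\mu|<N$ and every row $i$ and column $j$,
$$L_0\Big(\big(1-\textstyle\sum_{j'}u_{ij'}\big)u^\mu\Big)=0,\qquad L_0\Big(\big(1-\textstyle\sum_{i'}u_{i'j}\big)u^\mu\Big)=0. \tag{8}$$
If $\mu$ already meets the row or column, the function inside $L_0$ is zero. Otherwise $\mu$ can be extended in row $i$ in $N-|\mu|$ ways, and in column $j$ in $N+p-|\mu|$ ways. Both numbers equal $N-|\mu|$ modulo $p$, which proves (8).

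Map each partial matching to a Boolean assignment: $u_{ij}$ indicates its cells, and $r_{ij}$ and $r'_{ij}$ are the partial sums along rows and columns. For a function of the Boolean variables, let $L$ be $L_0$ applied to its composition with this map.

The two kinds of recursive equations hold at every such assignment. The indicator that $r_{iN}=1$ is violated becomes $1-\sum_{j'}u_{ij'}$, and similarly for columns. Every variable is linear in the $u_{ij}$. Hence a function of fewer than $N$ variables becomes a combination of functions $u^\mu$ with $|\mu|<N$. By (8), $L$ is a design of degree $N$. ∎

### C. Proof of Lemma V.4

We first express the Boolean variables as functions of the edge values. The bits $\varphi_{f,j}$ are the digits of $\varphi_f$. If (4) holds at a vertex $a$, put
$$t_a=\frac1p\Big(\sum_{f\ni a}\sigma_{a,f}\varphi_f-b_a\Big),\qquad d_j=\sum_{f\ni a}\sigma_{a,f}\varphi_{f,j}-p_jt_a-b_a\mathbf 1\{j=0\},$$
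and
$$\kappa_{a,j}=2^{-j}\sum_{i<j}2^id_i .$$
Then $|t_a|\le3$, $|d_j|\le7$ and $\sum_{j<k}2^jd_j=0$. So each $\kappa_{a,j}$ is an integer in $[-7,7]$, we have $\kappa_{a,0}=\kappa_{a,k}=0$, and all equations (5) at $a$ hold. If (4) fails at $a$, set $t_a$ and the $\kappa_{a,j}$ to zero. Each Boolean variable is now a function of at most three edge values.

Next we define local distributions. Let $T$ be a set of fewer than $hv/2$ edges. After $T$ is deleted, some component $W_T$ has more than $v/2$ vertices. Otherwise, summing the expansion bound over the components would give $2|T|\ge hv$.

Choose a root $o\in W_T$. Since the graph is connected, the congruences (4) at the vertices other than $o$ have a solution. Let $\mathcal D_T$ be the law of the restriction to $T$ of a uniformly random solution. It has the following properties.

- It does not depend on the root. Adding a unit flow along a path from $o$ to $o'$ that avoids $T$ is a bijection between the two solution sets, and it fixes the values on $T$.
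- If $T'\subseteq T$, then $\mathcal D_{T'}$ is the marginal of $\mathcal D_T$. Indeed, $W_T\subseteq W_{T'}$, so the same root serves for both.
- Its probabilities lie in $\mathbb Z[1/p]$, because the solutions form an affine space over $\mathbb F_p$.
- If $T$ contains the three edges at $a$, then (4) holds at $a$ with probability one, because $a\notin W_T$.

For a monomial in at most $g+15$ Boolean variables, let $L$ be its expectation under $\mathcal D_T$, where $T$ is the set of edges that determine those variables. This is well defined by (3). Let $L$ vanish on larger monomials, and extend it linearly. Then $L(1)=1$. By the second property, on any function of at most $g+15$ variables, $L$ is the expectation under any admissible $\mathcal D_T$ that determines those variables.

Let $\gamma$ violate an equation (5) at a vertex $a$, and let $F$ be a monomial in fewer than $g$ variables. Take $T$ to consist of the three edges at $a$ and the edges that determine the variables of $\mathbf 1_\gamma F$. Then $|T|\le3(g+15)<hv/2$. By the fourth property, $\mathbf 1_\gamma=0$ with probability one under $\mathcal D_T$. Hence $L(\mathbf 1_\gamma F)=0$.

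The values of $L$ on monomials lie in $\mathbb Z[1/p]$. Reducing them modulo any $Q$ coprime to $p$ gives the required design. ∎
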